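\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\n}{\vec{n}}
\newcommand{\Ar}{\mathring{A}}
\newcommand{\zb}{{\bar z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}{Corollary}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the $\varepsilon$-Regularity\\
for the Tracefree Curvature of Willmore Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bernard, Laurain and Marque which
bounds the tracefree curvature of a conformal Willmore immersion pointwise by
its $L^2$-norm, when that norm is small. We apply the Calder\'on--Zygmund and
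Sobolev inequalities directly to the two equations satisfied by the Hopf
differential and the Schwarzian derivative. No M\"obius normalization and no
bubbling analysis are needed. The argument also shows that the smallness
threshold is universal, that the bound on the total curvature can be dropped,
and that an $L^1$ bound on the gradient of the conformal factor suffices.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Willmore Equation}

Let $\Phi$ be an immersion of an oriented surface into $\R^3$, with induced
metric $g$, unit normal $\n$ and second fundamental form
$A=\langle d^2\Phi,\n\rangle$. We split $A$ into the mean curvature
$H=\frac12\mathrm{Tr}_gA$ and the tracefree part $\Ar=A-Hg$. The immersion is
called Willmore when it is critical for $\int H^2\,d\mathrm{vol}_g$, which
amounts to
\begin{equation}\label{willmore}
\Delta_gH+|\Ar|_g^2H=0 .
\end{equation}

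The analysis of \eqref{willmore} rests on small energy estimates. E.~Kuwert and
R.~Sch\"atzle proved such estimates in balls of the ambient space, both for
$\Ar$ and for $A$ (theorems 2.9 and 2.10 in \cite{KS}). In a conformal chart,
the estimate for $A$ is due to T.~Rivi\`ere (theorem I.5 in \cite{Riv}), the
one for $H$ to N.~Marque \cite{Marque}, and the one for $\Ar$ to Y.~Bernard,
P.~Laurain and N.~Marque \cite{BLM}. The last of these respects the symmetry of
the problem, since $|\Ar|^2_g\,d\mathrm{vol}_g$ is M\"obius invariant. An
estimate in the same spirit is the starting point of D.~Martino's work on
energy quantization \cite{Martino}.

The purpose of this paper is to give a direct proof of the estimate of
\cite{BLM}.

\subsection{Weak Willmore Immersions of the Disk}

We write $z=x+iy$, $\D_\rho=\{|z|<\rho\}$ and $\D=\D_1$. Unless $g$ is
displayed, derivatives, norms and integrals are the flat ones. We abbreviate
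$\|\cdot\|_{L^p(\D)}$ to $\|\cdot\|_p$.

\begin{de}
The class $\mathcal E(\D)$ consists of the Lipschitz maps $\Phi:\D\to\R^3$
whose induced metric is uniformly comparable to the flat one, and for which
$\nabla\n\in L^2(\D)$. Such a map is conformal, with conformal factor
$\lambda$, if $g=e^{2\lambda}(dx^2+dy^2)$. It is then a weak Willmore immersion
if $\vec H=H\n$ is a distributional solution of
\[
\mathrm{div}\big(\nabla\vec H-3\pi_{\n}(\nabla\vec H)
+\nabla^\perp\n\times\vec H\big)=0 .
\]
\end{de}

In a conformal chart, $|\Ar|_g^2\,d\mathrm{vol}_g=|\Ar e^{-\lambda}|^2dxdy$. As
in \cite{BLM}, we start from T.~Rivi\`ere's regularity theorem (\cite{Riv}, see
also section VII.7.3 of \cite{RivNotes}).

\begin{theo}\label{smooth}
A conformal weak Willmore immersion $\Phi\in\mathcal E(\D)$ is smooth in the
open disk and is a classical solution of \eqref{willmore}.
\end{theo}

We use this statement only qualitatively, in order to differentiate $\Phi$. No
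estimate is taken from it, and it is not needed if $\Phi$ is assumed smooth.

Finally, we set $\|u\|_{L^{2,\infty}(\D)}^2=\sup_{t>0}t^2\,|\{|u|>t\}|$.
Integrating the distribution function gives
\begin{equation}\label{layer}
\|u\|_1\le\int_0^\infty\min\big(\pi,\ t^{-2}\|u\|^2_{L^{2,\infty}(\D)}\big)\,dt
=2\sqrt\pi\,\|u\|_{L^{2,\infty}(\D)} .
\end{equation}

\subsection{Hopf Differential and Schwarzian Derivative}

F.~Burstall, F.~Pedit and U.~Pinkall \cite{BPP} describe the M\"obius geometry
of a conformal immersion by two complex functions.

\begin{de}
For a smooth conformal immersion $\Phi:\D\to\R^3$, put
$h:=\frac12e^\lambda H$ and
\begin{equation}\label{defks}
\kappa:=e^{-\lambda}\langle\Phi_{zz},\n\rangle,\qquad
s:=\lambda_{zz}-\lambda_z^2+2h\kappa .
\end{equation}
We call $\kappa$ the Hopf differential of $\Phi$, and $2s$ its Schwarzian
derivative.
\end{de}

Since $4e^\lambda\kappa=A_{11}-A_{22}-2iA_{12}$, the quantity to be estimated is
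\begin{equation}\label{normk}
|\Ar e^{-\lambda}|=\sqrt8\,|\kappa| .
\end{equation}
The next proposition is taken from \cite{BPP}. Its short proof is included in
section \ref{secsystem}.

\begin{prop}\label{propsystem}
If $\Phi$ is a smooth conformal Willmore immersion, then
\begin{equation}\label{system}
\kappa_{\zb\zb}=-\bar s\,\kappa,\qquad
s_\zb=3\kappa\,\partial_z\bar\kappa+\bar\kappa\,\partial_z\kappa .
\end{equation}
\end{prop}

\subsection{Summary of Results}

We prove the following estimate.

\begin{theo}\label{main}
There are universal constants $\varepsilon_0,C>0$ such that every conformal weak
Willmore immersion $\Phi\in\mathcal E(\D)$ with $\nabla\lambda\in L^1(\D)$ and
\[
\big\|\Ar e^{-\lambda}\big\|_{L^2(\D)}\le\varepsilon_0
\]
satisfies
\begin{equation}\label{mainest}
\big\|\Ar e^{-\lambda}\big\|_{L^\infty(\D_{1/2})}
\le C\big(1+\|\nabla\lambda\|_{L^1(\D)}\big)^2\,
\big\|\Ar e^{-\lambda}\big\|_{L^2(\D)} .
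\end{equation}
\end{theo}

Applying \eqref{layer} to $|\nabla\lambda|$, we obtain at once:

\begin{cor}\label{corBLM}
Let $\Phi\in\mathcal E(\D)$ be a conformal weak Willmore immersion with
$\|\nabla\lambda\|_{L^{2,\infty}(\D)}\le C_0$ and
$\|\Ar e^{-\lambda}\|_{L^2(\D)}\le\varepsilon_0$. Then, with $C$ universal,
\[
\big\|\Ar e^{-\lambda}\big\|_{L^\infty(\D_{1/2})}
\le C(1+C_0)^2\,\big\|\Ar e^{-\lambda}\big\|_{L^2(\D)} .
\]
\end{cor}

This contains both forms of the main result of \cite{BLM}. Theorem 1.5 there
assumes in addition that $\int_\D|\nabla\n|^2\le\frac{4\pi}3$, and theorem 1.6
that $\int_\D|\nabla\n|^2\le C_0$. In both, $\varepsilon_0$ is allowed to depend
on $C_0$.

\medskip

The proof in \cite{BLM} has two stages. For small total curvature, it combines
a Harnack inequality for $e^\lambda$, the Bourgain--Brezis solution of the
divergence equation \cite{BB} and the conformal Gauss map. These produce an
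inversion after which the whole of $A$ is small, so that Rivi\`ere's
quantitative estimate applies. For bounded total curvature, it argues by
contradiction, using energy quantization \cite{BR}, the classification of
branched Willmore spheres \cite{MR} and a neck argument from \cite{LR}.

None of these ingredients appears below, and there is only one case. The reason
is that \eqref{system} involves neither $H$ nor $\lambda$, and that its
right-hand sides are linear in $(\nabla\kappa,s)$ with coefficients of size
$|\kappa|$. When $\kappa$ is small in $L^2$ they can be absorbed, provided that
some norm of $s$, however weak, is under control. The Gauss equation supplies
such a control in $L^{1/2}$.

The absorption technique is classical. The use of the exponents $\frac43$ and
$4$ goes back to J.~Sacks and K.~Uhlenbeck \cite{SU} and is standard for
nonlinear Dirac equations \cite{CJW}. Interpolation with powers of a cutoff is
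used for Willmore surfaces in \cite{KS}. Our contribution is to apply this
technique to \eqref{system}, and to observe that the $L^{1/2}$ bound on $s$ is
both available and sufficient. Since the surface is never moved, we do not
recover the normalizing transformation that \cite{BLM} obtains as a by-product
(corollary 1.1 there).

\medskip

The map $\Phi(\rho\,\cdot)$ has Hopf differential $\rho\,\kappa(\rho\,\cdot)$
and conformal factor $\lambda(\rho\,\cdot)+\log\rho$. Theorem \ref{main}
therefore takes the following form on other disks.

\begin{cor}\label{corscale}
If $\Phi\in\mathcal E(\D_\rho)$ is a conformal weak Willmore immersion with
$\nabla\lambda\in L^1(\D_\rho)$ and
$\|\Ar e^{-\lambda}\|_{L^2(\D_\rho)}\le\varepsilon_0$, then
\[
\big\|\Ar e^{-\lambda}\big\|_{L^\infty(\D_{\rho/2})}
\le\frac C\rho\Big(1+\frac1\rho\|\nabla\lambda\|_{L^1(\D_\rho)}\Big)^2
\big\|\Ar e^{-\lambda}\big\|_{L^2(\D_\rho)} .
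\]
\end{cor}

We also record two applications, modelled on those of \cite{BLM}. The first
concerns the conformal Gauss map $Y$, which takes values in the de Sitter space
of $\R^{4,1}$. Its definition is recalled in section \ref{secGauss}.

\begin{cor}\label{corGauss}
Let $Y$ be the conformal Gauss map of a conformal weak Willmore immersion
$\Phi\in\mathcal E(\D)$ with $\nabla\lambda\in L^1(\D)$. If
$\int_\D\langle\nabla Y,\nabla Y\rangle_{4,1}\le\varepsilon_0^2$, then
\[
\big\|\langle\nabla Y,\nabla Y\rangle_{4,1}\big\|_{L^\infty(\D_{1/2})}
\le C\big(1+\|\nabla\lambda\|_{L^1(\D)}\big)^4
\int_\D\langle\nabla Y,\nabla Y\rangle_{4,1} .
\]
\end{cor}

The second is a gap statement. It assumes a growth condition on $\lambda$,
which holds for instance when $\nabla\lambda\in L^{2,\infty}(\CC)$.

\begin{cor}\label{corgap}
A smooth conformal Willmore immersion $\Phi:\CC\to\R^3$ such that
\[
\big\|\Ar e^{-\lambda}\big\|_{L^2(\CC)}\le\varepsilon_0
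\qquad\text{and}\qquad
\liminf_{\rho\to\infty}\rho^{-3/2}\|\nabla\lambda\|_{L^1(\D_\rho)}=0
\]
is totally umbilic.
\end{cor}

\section{Proof of the Main Theorem}

There are three steps:
\begin{itemize}
\item we eliminate $H$ and $\lambda$ from the Gauss, Codazzi and Willmore
equations, which gives \eqref{system};
\item we bound $s$ in $L^{1/2}$ by means of the Gauss equation;
\item we multiply \eqref{system} by a cutoff and absorb the right-hand sides.
\end{itemize}

From now on $C$ denotes a universal constant which may change from line to
line. Apart from the Sobolev inequalities, the only analytic tool is the
Calder\'on--Zygmund theorem for the Beurling transform $f_\zb\mapsto f_z$ (see
chapter II of \cite{Stein} or chapter 4 of \cite{AIM}).

\begin{theo*}
For all $f\in C_c^\infty(\D,\CC)$, $1<p<\infty$ and $t>0$,
\[
\|\nabla f\|_p\le C_p\|f_\zb\|_p
\qquad\text{and}\qquad
\big|\{|f_z|>t\}\big|\le\frac Ct\,\|f_\zb\|_1 .
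\]
\end{theo*}

We combine the first inequality with the embeddings
$W_0^{1,4/3}(\D)\subset L^4$ and $W_0^{1,4}(\D)\subset L^\infty$, and the second
with \eqref{layer} for $u=|f_z|^{1/2}$. For $f\in C_c^\infty(\D,\CC)$ this gives
\begin{align}
\|f\|_4&\le C\|f_\zb\|_{4/3},\label{CZa}\\
\|f\|_\infty+\|\nabla f\|_4&\le C\|f_\zb\|_4,\label{CZb}\\
\int_\D|f_z|^{1/2}&\le C\|f_\zb\|_1^{1/2}.\label{CZc}
\end{align}

\subsection{Eliminating \texorpdfstring{$H$ and $\lambda$}{H and lambda}}
\label{secsystem}

In our notation the Gauss, Codazzi and Willmore equations read (see the
appendix)
\begin{align}
\lambda_{z\zb}&=|\kappa|^2-h^2,\label{gauss}\\
\kappa_\zb+\lambda_\zb\kappa&=h_z-\lambda_zh=\tfrac12e^\lambda H_z,
\label{codazzi}\\
H_{z\zb}&=-2|\kappa|^2H.\label{will}
\end{align}

\begin{proof}[Proof of proposition \ref{propsystem}]
Apply $\partial_\zb-\lambda_\zb$ to the two ends of \eqref{codazzi} and use
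\eqref{will}:
\[
\kappa_{\zb\zb}+(\lambda_{\zb\zb}-\lambda_\zb^2)\kappa
=\tfrac12e^\lambda H_{z\zb}=-2h\bar\kappa\,\kappa .
\]
As $\lambda$ and $h$ are real, this is the first equation of \eqref{system}.
Next, differentiate $s$ and insert \eqref{gauss}:
\begin{align*}
s_\zb&=(\partial_z-2\lambda_z)\big(|\kappa|^2-h^2\big)+2(h\kappa)_\zb\\
&=\partial_z|\kappa|^2+2h\,(\kappa_\zb-h_z+\lambda_zh)
+2\kappa\,(h_\zb-\lambda_z\bar\kappa).
\end{align*}
By \eqref{codazzi} and its conjugate, the two parentheses in the last line equal
$-\lambda_\zb\kappa$ and $\partial_z\bar\kappa+\lambda_\zb h$ respectively. The
terms containing $\lambda_\zb$ cancel. What remains is
$s_\zb=\partial_z|\kappa|^2+2\kappa\,\partial_z\bar\kappa$, which is the second
equation.
\end{proof}

\subsection{Controlling \texorpdfstring{$s$}{s}}

This step does not use the Willmore equation.

\begin{prop}\label{props}
Let $\Phi:\D\to\R^3$ be a smooth conformal immersion with $\|\kappa\|_2\le1$
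and $\Lambda:=1+\|\nabla\lambda\|_1<\infty$. Then
\[
\int_{\D_{3/4}}|s|^{1/2}\le C\Lambda .
\]
\end{prop}

\begin{proof}
Fix $\psi\in C_c^\infty(\D,[0,1])$ equal to $1$ on $\D_{3/4}$. Multiplying
\eqref{gauss} by $\psi$ and integrating by parts, we find
\begin{equation}\label{total}
\int_\D\psi\,\big(h^2+|\kappa|^2\big)
=2\int_\D\psi|\kappa|^2+\int_\D\psi_\zb\lambda_z\le C\Lambda .
\end{equation}
Since $|\lambda_{z\zb}|\le h^2+|\kappa|^2$, it follows that
$\|(\psi\lambda_z)_\zb\|_1\le C\Lambda$. By \eqref{defks},
\[
|s|^{1/2}\le|\lambda_{zz}|^{1/2}+|\lambda_z|+\big(h^2+|\kappa|^2\big)^{1/2}.
\]
We integrate over $\D_{3/4}$. The first term contributes at most
$C\Lambda^{1/2}$, by \eqref{CZc} with $f=\psi\lambda_z$. The second contributes
at most $\Lambda$. The third contributes at most $C\Lambda^{1/2}$, by
\eqref{total} and the Cauchy--Schwarz inequality. As $\Lambda\ge1$, the claim
follows.
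\end{proof}

\subsection{Controlling \texorpdfstring{$\kappa$}{kappa}}

This step uses nothing but the system.

\begin{prop}\label{propk}
There is a universal $\varepsilon_1\in(0,1]$ such that every smooth solution
$(\kappa,s)$ of \eqref{system} on $\D$ with $\|\kappa\|_2\le\varepsilon_1$
satisfies
\[
\|\kappa\|_{L^\infty(\D_{1/2})}\le C(1+\sigma)\,\|\kappa\|_2,
\qquad\text{where}\quad
\sigma:=\Big(\int_{\D_{3/4}}|s|^{1/2}\Big)^2 .
\]
\end{prop}

\begin{proof}
Fix $\eta\in C_c^\infty(\D_{3/4},[0,1])$ equal to $1$ on $\D_{1/2}$, and let
$\zeta=\eta^4$. Then
$|\nabla\zeta|\le C\zeta^{3/4}\le C\zeta^{5/7}\le C\zeta^{1/2}$. Put
\[
\varepsilon:=\|\kappa\|_2,\qquad
X:=\|(\zeta\kappa)_\zb\|_4,\qquad
S:=\|\zeta s\|_4 .
\]
Both $X$ and $S$ are finite, and \eqref{CZb} gives
\begin{equation}\label{supX}
\|\zeta\kappa\|_\infty+\|\nabla(\zeta\kappa)\|_4\le CX .
\end{equation}
The cutoff will create two error terms, which we estimate by H\"older's
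inequality:
\begin{align}
\|\kappa\nabla\zeta\|_4
&\le C\|\zeta\kappa\|_\infty^{1/2}\,\|\kappa\|_2^{1/2}
\le C\sqrt{\varepsilon X},\label{err1}\\
\|s\nabla\zeta\|_{4/3}
&\le C\big\|\,|\zeta s|^{5/7}\,|s|^{2/7}\big\|_{L^{4/3}(\D_{3/4})}
\le CS^{5/7}\sigma^{2/7}.\label{err2}
\end{align}
In \eqref{err2} the two factors are taken in $L^{28/5}$ and $L^{7/4}$; note that
$\frac5{28}+\frac47=\frac34$.

\medskip\noindent
\emph{The first equation.} Let $w:=\zeta\kappa_\zb-\zeta_\zb\kappa$. By
\eqref{system},
\[
w_\zb=\zeta\kappa_{\zb\zb}-\zeta_{\zb\zb}\kappa
=-\kappa\,(\zeta\bar s+\zeta_{\zb\zb}).
\]
Since $\frac12+\frac14=\frac34$, estimate \eqref{CZa} gives
$\|w\|_4\le C\varepsilon(1+S)$. Now $(\zeta\kappa)_\zb=w+2\zeta_\zb\kappa$, so
\eqref{err1} yields $X\le C\varepsilon(1+S)+C\sqrt{\varepsilon X}$. By Young's
inequality,
\begin{equation}\label{Xest}
X\le C\varepsilon(1+S).
\end{equation}

\noindent
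\emph{The second equation.} By \eqref{system} we have
$|s_\zb|\le4|\kappa||\nabla\kappa|$, and hence
\[
|(\zeta s)_\zb|\le4|\kappa|\,\big(|\nabla(\zeta\kappa)|+|\kappa\nabla\zeta|\big)
+|s\nabla\zeta| .
\]
We apply \eqref{CZa} to $\zeta s$ and use \eqref{supX}, \eqref{err1} and
\eqref{err2}:
\[
S\le C\varepsilon\big(X+\sqrt{\varepsilon X}\big)+CS^{5/7}\sigma^{2/7}.
\]
By \eqref{Xest} and Young's inequality, there is thus a universal $C_1$ with
\begin{equation}\label{Sest}
S\le C_1\varepsilon^2(1+S)+\tfrac14S+C_1\sigma .
\end{equation}

Choose $\varepsilon_1\le1$ such that $C_1\varepsilon_1^2\le\frac14$. Then
\eqref{Sest} gives $S\le C(1+\sigma)$. Returning to \eqref{Xest} and
\eqref{supX}, we conclude that $\|\zeta\kappa\|_\infty\le C(1+\sigma)\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take $\varepsilon_0=\sqrt8\,\varepsilon_1$, so that
$\|\kappa\|_2\le\varepsilon_1\le1$ by \eqref{normk}. By theorem \ref{smooth} and
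proposition \ref{propsystem}, the pair $(\kappa,s)$ is a smooth solution of
\eqref{system} on $\D$. Proposition \ref{props} gives
$\sigma\le C(1+\|\nabla\lambda\|_1)^2$. Proposition \ref{propk} and
\eqref{normk} then give \eqref{mainest}.
\end{proof}

\begin{remark}
The second stage of the proof in \cite{BLM} deals with round spheres that
concentrate at a point. The model is the inverse stereographic projection of
$z/\delta$, for which $e^{-\lambda}=(\delta^2+|z|^2)/(2\delta)$. As
$\delta\to0$, the norm $\|\nabla\lambda\|_{L^{2,\infty}(\D)}$ stays bounded,
while $|\nabla\n|^2$ concentrates and the oscillation of $\lambda$ diverges.
However, $\kappa=0$ and $s=-e^\lambda(e^{-\lambda})_{zz}=0$ for every $\delta$.
The system \eqref{system} does not see this concentration, which is why it
needs no separate treatment here.
\end{remark}

\section{Applications}

\subsection{Proof of Corollary \ref{corGauss}: the Conformal Gauss Map}
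\label{secGauss}

\begin{proof}
Equip $\R^5$ with the product $\langle\cdot,\cdot\rangle_{4,1}$ of signature
$(+,+,+,+,-)$. The conformal Gauss map is
\[
Y=HP+\big(\n,\langle\n,\Phi\rangle,\langle\n,\Phi\rangle\big),
\qquad
P:=\Big(\Phi,\frac{|\Phi|^2-1}2,\frac{|\Phi|^2+1}2\Big).
\]
From $\nabla\n=-H\nabla\Phi-e^{-2\lambda}\Ar\,\nabla\Phi$ we get
$\nabla Y=(\nabla H)P-e^{-2\lambda}\Ar\,\nabla P$. Moreover
$\langle P,P\rangle_{4,1}\equiv0$ and
$\langle\partial_iP,\partial_jP\rangle_{4,1}=e^{2\lambda}\delta_{ij}$. This gives
the classical identity
$\langle\nabla Y,\nabla Y\rangle_{4,1}=|\Ar e^{-\lambda}|^2$, and the claim is
the square of \eqref{mainest}.
\end{proof}

\subsection{Proof of Corollary \ref{corgap}: the Gap}

\begin{proof}
The restriction of $\Phi$ to any $\D_\rho$ satisfies the hypotheses of corollary
\ref{corscale}. Hence, for $z\in\CC$ and $\rho>2|z|$,
\[
|\Ar e^{-\lambda}|(z)\le C\varepsilon_0
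\big(\rho^{-1/2}+\rho^{-3/2}\|\nabla\lambda\|_{L^1(\D_\rho)}\big)^2 .
\]
The right-hand side tends to $0$ along a sequence $\rho\to\infty$, so
$\Ar(z)=0$.
\end{proof}

\section*{Appendix}

\subsection*{The Structure Equations in Complex Notation}

We check the normalizations in \eqref{gauss}--\eqref{will}. Extend the Euclidean
product complex bilinearly. Conformality means $\langle\Phi_z,\Phi_z\rangle=0$
and $\langle\Phi_z,\Phi_\zb\rangle=\frac12e^{2\lambda}$. In the frame
$(\Phi_z,\Phi_\zb,\n)$ we therefore have
\[
\Phi_{zz}=2\lambda_z\Phi_z+e^\lambda\kappa\,\n,\qquad
\Phi_{z\zb}=e^\lambda h\,\n,\qquad
\n_z=-2e^{-\lambda}(h\Phi_z+\kappa\Phi_\zb).
\]
One more differentiation gives
\begin{align*}
(\Phi_{zz})_\zb&=2\big(\lambda_{z\zb}-|\kappa|^2\big)\Phi_z-2h\kappa\,\Phi_\zb
+e^\lambda\big(\kappa_\zb+\lambda_\zb\kappa+2\lambda_zh\big)\n,\\
(\Phi_{z\zb})_z&=-2h^2\,\Phi_z-2h\kappa\,\Phi_\zb
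+e^\lambda\big(h_z+\lambda_zh\big)\n .
\end{align*}
Equating the coefficients of $\Phi_z$ gives \eqref{gauss}, and equating those of
$\n$ gives \eqref{codazzi}. Finally,
$\Delta_g=4e^{-2\lambda}\partial_z\partial_\zb$ and
$|\Ar|_g^2=8e^{-2\lambda}|\kappa|^2$, so \eqref{willmore} is \eqref{will}.

\end{document}
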